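# A short proof of the grid theorem for the k-visibility localization game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonato, Marbach, Marcoux and Nir determined the k-visibility localization number of the n × n grid to within one, and exactly for most n. We give a short, self-contained proof of their theorem. It also covers rectangular grids.

## 1. The theorem and its history

In the *k-visibility localization game*, an invisible robber occupies a vertex of a graph G. In each round, m cops probe m vertices of their choice. A probe reads its distance to the robber if that distance is at most k, in which case it *sees* him. Otherwise it reads ∗. The robber then stays put or moves to a neighbour.

A *candidate* is a position of the robber consistent with all readings so far. The cops *locate* the robber when, after some round of probes, only one candidate remains. The least m for which they can force this is $\zeta_k(G)$.

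Throughout, $k\ge1$. Distances in $\mathbb Z^2$ are given by $|(x,y)|=|x|+|y|$, and $B_r(c)$ is the ball of radius r about c. Put

$$b=|B_k(0)|=2k^2+2k+1,\qquad q=\begin{cases}3&\text{if }k=1,\\ 2&\text{if }k\ge2.\end{cases}$$

**Theorem.** *Let G be the grid on $\{1,\dots,n\}\times\{1,\dots,\ell\}$, where $\ell\ge n\ge3$. Then*

$$\Big\lfloor \frac nb\Big\rfloor+1\ \le\ \zeta_k(G)\ \le\ \max\Big\{\Big\lfloor \frac{n+2k}b\Big\rfloor+1,\ q\Big\}.$$

If $n\ge(q-1)b$, the term q can be dropped. The two bounds then agree when $n\bmod b\le 2k^2$, and differ by one otherwise. This gives the main theorem of [1].

**Corollary** ([1, Theorem 18]). *Let $G_{n,n}$ be the n × n grid, with $n\ge b$ if $k\ge2$ and $n\ge10$ if $k=1$. If $n\bmod b\in[1,2k^2]$, then $\zeta_k(G_{n,n})=\lceil n/b\rceil$. Otherwise $\zeta_k(G_{n,n})\in\{\lceil n/b\rceil,\lceil n/b\rceil+1\}$.*

The arXiv version of [1] prints this statement with floors in place of ceilings. That is a misprint: for $k=1$ and $n=11$ it would give the value 2, whereas the lower bound of [1] gives $\zeta_1>11/5$. The argument there (Theorem 31 and Lemmas 35–36) concludes with the bounds stated here, including the value $n/b+1$ when b divides n.

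### Previous work

Bernshteyn and Lee [3] solved the zero-visibility search game on grids. Bonato, Marbach, Molnar and Nir [2] determined $\zeta_1(G_{n,n})$ up to four values. The only proof of the Corollary that I know is the one in [1].

That proof takes its lower bound from the Bollobás–Leader isoperimetric theorem [4]. For the upper bound, the cops first see the robber by sweeping the grid with the Golomb–Welch tiling [5], and then locate him by pushing him towards the boundary. We keep this plan.

### What is new

- **The sweep (Section 2).** The proof in [1] tracks the exact shape of the robber's territory through the plane, a strip and the square, in about ten lemmas and corollaries. We do not track the territory at all. We order the tiles by height in a moving frame, and one triangle inequality shows that the robber cannot go backwards in this order.
- **The capture (Section 3).** In [1] there are separate case analyses for $k=1$ and $k\ge2$, with further cases at sides and corners. We use an induction on the radius of a ball containing the robber, followed by one endgame for all k. There are no boundary cases.
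- **The lower bound (Section 4).** A one-paragraph injection replaces the isoperimetric theorem.

No outside result is needed. Like [1], we do not decide between the two values when $n\bmod b>2k^2$.

### Two conventions

First, **the cops may probe any point $p\in\mathbb Z^2$.** Indeed, let $p'$ be the vertex of G nearest to p. Comparing coordinates gives $|p-v|=|p-p'|+|p'-v|$ for every $v\in G$. So the reading at $p'$ determines the reading at p. This projection appears in the sweep of [1], and we use it in the capture as well.

Second, the robber is *confined to* a set X if, just after a round of probes, all candidates lie in X.

## 2. Seeing the robber

**Lemma 1.** *If $mb>n+2k$, then m cops can see the robber.*

*Proof.* We first recall the tiling of [5]. Let $f(x,y)=kx+(k+1)y$ and
$$\Lambda=\{c\in\mathbb Z^2: f(c)\equiv0 \pmod b\}.$$
The integer zeros of f are the multiples of $(k+1,-k)$, a vector of length $2k+1$. So f is injective on $B_k(0)$. It therefore maps the b points of this ball onto the b integers in $[-k(k+1),k(k+1)]$, which represent each residue modulo b once.

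Hence every point of $\mathbb Z^2$ is within distance k of exactly one point of Λ. In particular, distinct points of Λ are at distance at least $2k+1$. Also, as $\gcd(k+1,b)=1$, every b-th point of each column lies in Λ.

List the points $(x,y)\in\Lambda$ with $1-k\le x\le n+k$ and $y\ge1-k$ as $c_1,c_2,\dots$, in order of nondecreasing height y. Let $e=(0,1)$. The strategy is:

> In round $t=1,2,\dots$, probe the points $c_i-te$ with $m(t-1)<i\le mt$.

Let $v_t$ be the robber's position at the probes of round t. The point of Λ within distance k of $v_t+te$ is on our list; call it $c_{i(t)}$. The robber is seen in round t if $m(t-1)<i(t)\le mt$.

We claim that $i(t+1)\ge i(t)$. Write $c=c_{i(t)}$ and $c'=c_{i(t+1)}$. The triangle inequality gives
$$|c'-c-e|\le k+|v_{t+1}-v_t|+k\le 2k+1.$$
If $c'$ came before c on the list, it would be no higher than c. Then $|c'-c-e|=|c'-c|+1\ge2k+2$, a contradiction.

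Suppose the robber is never seen. Then the claim gives $i(t)>mt$ for all t, by induction. But $c_{i(t)}$ has height at most $\ell+t+k$. Counting the listed points up to that height, column by column, we get
$$mt<i(t)\le(n+2k)\Big\lceil\frac{\ell+t+2k}{b}\Big\rceil .$$
Dividing by t and letting $t\to\infty$ gives $mb\le n+2k$, contrary to the hypothesis. ∎

## 3. Locating a robber who has been seen

A robber who has been seen is confined to a ball of radius k. We first shrink the radius to 1. Since all of $\mathbb Z^2$ can be probed, we may freely translate, rotate and reflect the coordinates.

**Lemma 2.** *If the robber is confined to a ball of radius r, where $2\le r\le k$, then two cops can confine him to a ball of radius $r-1$.*

*Proof.* Let the ball be $B_r(0)$, and treat readings greater than r as ∗. Any reading less than r achieves the goal, so assume that every reading is r or ∗.

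The robber moves to a point $(x,y)\in B_{r+1}(0)$. Probe $(0,\pm1)$. If $y=0$, both distances are $|x|+1$. Otherwise they are $|x|+|y|\pm1$, and the smaller is at most r. Up to reflection there are three outcomes.

*Both probes read r.* Then he is at $(\pm(r-1),0)$, so he is confined to $B_{r-1}(0)$.

*Both read ∗.* Then he is at $(\pm r,0)$ or $(\pm(r+1),0)$. In the next round probe $(\pm r,0)$. The probe on his side, say $(r,0)$, is within distance 2 of him and sees him, while the other does not. Its reading is $r\ge 2$, so he came from $(r+1,0)$. He is confined to $B_1(r+1,0)$.

*Only $(0,1)$ reads r.* Then $y\ge1$ and $|x|+y=r+1$. In the next round probe $(\pm2,1)$. If $|x|\ge2$, then $(x,y)$ is at distance $r-2$ from one of these probes, which would read less than r. So he moved from $(0,r+1)$ or $(\pm1,r)$. He did not move to $(\pm2,r)$ or $(\pm1,r-1)$, since these points give a reading $r-1$. Hence he is now at $(\pm1,r)$ or in $B_1(0,r+1)$. At $(\pm1,r)$ only the probe on his side sees him, and in $B_1(0,r+1)$ neither does. So he is located or confined to $B_1(0,r+1)$. ∎

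**Lemma 3.** *If the robber is confined to a ball of radius 1, then q cops can locate him.*

*Proof.* Let the ball be $B_1(0)$, so that he moves to a point of $B_2(0)$. If $k\ge2$, probe $(-1,-1)$ and $(1,-1)$, treating readings greater than 2 as ∗. If $k=1$, probe three neighbours of the centre, as in [1]: $(-1,0)$, $(0,-1)$ and $(1,0)$. The readings for the 13 points of $B_2(0)$ are as follows.

```
                k >= 2                       k = 1
  x =    -2  -1   0   1   2        -2   -1    0    1    2

y =  2           **                          ***
y =  1       2*  **  *2                 1**  ***  **1
y =  0   2*  1*  22  *1  *2        1**  0**  111  **0  **1
y = -1       02  11  20                 11*  *0*  *11
y = -2           22                          *1*
```

In both cases he is located or confined to one of the pairs

$$\begin{aligned}
\text{East}&=\{(2,0),(1,1)\}, & \text{North}&=\{(0,2),(0,1)\},\\
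\text{West}&=\{(-2,0),(-1,1)\}, & \text{South}&=\{(0,-2),(0,0)\}.
\end{aligned}$$

If the pair is South, choose new coordinates in which it is $\{(\pm1,0)\}$, and use the same probes again. He cannot reach $(0,-2)$, so this time he is located or confined to East, North or West.

Each of these three pairs lies in a congruent copy of
$$L=\{(0,0),(1,0),(0,1)\}\subseteq B_1(0).$$
Choose coordinates in which he is confined to L, and use the same probes. He cannot reach $(-2,0)$ or $(0,-2)$. So he is located, or confined to
$$\text{East}\subseteq L+(1,0)\qquad\text{or}\qquad\text{North}\subseteq L+(0,1).$$
Translate the probes accordingly and repeat. If he survives j such rounds, his position satisfies $x+y\ge j$. Since G is finite, he is eventually located. ∎

Lemmas 1, 2 and 3 show that m cops win whenever $mb>n+2k$ and $m\ge q$. This is the upper bound of the Theorem.

## 4. The lower bound

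As in [1, 3], we show that the set of candidates cannot shrink past a critical size. The next lemma is known; see [4] and the proof of [3, Theorem 3.3]. Our proof is a variant of the standard free-row-and-column argument for separators in grids.

**Lemma 4.** *Every set S of $\binom n2$ vertices of G has at least n neighbours outside S.*

*Proof.* Let C be the set of these neighbours, and suppose $|C|\le n-1$. Fix a row and a column that avoid C, and let K be the component of $G-C$ containing them.

From a vertex $v\notin K\cup C$, walk horizontally towards the fixed column until reaching a vertex $h\in C$. Likewise, walk vertically from v towards the fixed row until reaching a vertex $u\in C$. Both vertices exist because $v\notin K$. The unordered pair $\{h,u\}$ determines v: its member h is the one strictly nearer to the fixed column, and v lies in the row of h and the column of u. So at most $\binom{n-1}2$ vertices lie outside $K\cup C$.

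Now S is a union of components of $G-C$, and $|S|>\binom{n-1}2$. So S contains K, and
$$|S|\ge|K|\ge n^2-(n-1)-\binom{n-1}2=\binom n2+n,$$
a contradiction. ∎

Suppose $mb\le n$. Fix a strategy for m cops, and follow the play in which every probe reads ∗. Initially there are $n\ell\ge\binom n2+n$ candidates.

A round of probes removes at most $mb\le n$ candidates, leaving at least $\binom n2\ge3$. Apply Lemma 4 to $\binom n2$ of those that remain. After the robber's move there are again at least $\binom n2+n$ candidates.

Thus these readings stay consistent forever and never locate the robber. Hence $\zeta_k(G)>n/b$, which completes the proof of the Theorem. ∎

## References

[1] A. Bonato, T. G. Marbach, J. Marcoux and JD Nir, *The k-visibility Localization game*, arXiv:2311.01582 (2023).

[2] A. Bonato, T. G. Marbach, M. Molnar and JD Nir, *The one-visibility Localization game*, arXiv:2301.03534 (2023).

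[3] A. Bernshteyn and E. Lee, *Searching for an intruder on graphs and their subdivisions*, arXiv:2104.01739 (2021).

[4] B. Bollobás and I. Leader, *Compressions and isoperimetric inequalities*, J. Combin. Theory Ser. A 56 (1991), 47–62.

[5] S. W. Golomb and L. R. Welch, *Perfect codes in the Lee metric and the packing of polyominoes*, SIAM J. Appl. Math. 18 (1970), 302–317.
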